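\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof:}\quad}
\newcommand{\K}{{\cal K}}
\newcommand{\F}{{\cal F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{On betting by past averages and the memory needed to play
stochastic games without a clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In zero-sum stochastic games, a near-optimal strategy that cannot read
the stage number generally needs unbounded memory. We show that order
$\log n$ memory states in the first $n$ stages are necessary and
sufficient. For every finite game we give a strategy with $O(\log n)$
public memory states which is near-optimal both in all long games and
for the limit inferior of the average payoff. For the latter criterion
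the previous bound was $O(n)$. Its discount rate is the stake of the
past-average betting strategy of Kumon and Takemura (2005). Conversely,
in the Big Match a strategy with $o(\log n)$ states guarantees no
positive payoff, even if its memory is private. This answers a question
of Hansen, Ibsen-Jensen and Kouck\'y (2016). We also bound the
dependence of the memory on the accuracy.
\end{abstract}

\section{Introduction}

Mertens and Neyman \cite{mn} proved that every finite zero-sum
stochastic game has a value for the long-run average payoff. Their
strategies are $\epsilon$-optimal in two senses: in all sufficiently
long finite games (the uniform criterion), and for the limit inferior
of the average payoff (the liminf criterion). They follow a counter
which takes $O(n)$ values in the first $n$ stages. Unbounded memory is
needed already in the Big Match, solved by Blackwell and Ferguson
\cite{bf}, where no finite automaton guarantees a positive payoff.

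The rate at which the memory has to grow, however, has not been known.
We consider \emph{clock-free} strategies, for which everything the
player retains, including any knowledge of the time, counts as memory.
Hansen, Ibsen-Jensen and Kouck\'y \cite{hik} showed that in the Big
Match, and in all absorbing games, $(\log n)^{O(1)}$ randomly updated
private states suffice for the liminf criterion. For the limit superior
they showed that arbitrarily slow growth suffices. They left open
whether considerably less than their $O(\log\log n)$ bits can also
suffice for the limit inferior (\cite{hik}, Section 1.2). Hansen,
Ibsen-Jensen and Neyman \cite{hin25} then obtained $O(\log n)$ public
states in every finite game, but only for the uniform criterion. To our
knowledge, $O(n)$ has remained the best bound for the liminf criterion
in general games, and no growing lower bound has been proved for
randomly updated memory.

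Here we determine the order for both criteria. In every finite game a
single strategy with $O(\log n)$ public states meets both (Theorem
\ref{thm:upper}). In the Big Match, $o(\log n)$ private states
guarantee nothing under either (Theorem \ref{thm:lower}). The optimal
number of bits is therefore $\log_2\log n+O(1)$. In particular the
question of \cite{hik} has a negative answer, and the clock-free bound
of \cite{hin25} has the best possible order in $n$.

The construction comes from Kumon and Takemura \cite{kt}, who force the
strong law of large numbers with a single account by staking a fraction
of the capital proportional to the past average. We combine this with
three known devices. Playing optimally for a varying discount rate is
due to \cite{mn}. Random counters go back to Morris \cite{morris} and
were applied to the discount rate in \cite{hin25}. Finite chains that
track an average appear in finite-memory estimation; see Leighton and
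Rivest \cite{lr}. The lower bound needs a separate argument. It builds
on the fact, familiar from Hellman and Cover \cite{hc} and from the use
of spanning trees in \cite{lr}, that an automaton with $M$ states
amplifies a change in its input law at most exponentially in $M$. The
new step, Lemma \ref{lem:switch}, shows that all time scales have to
share this one allowance.

We do not treat strategies that are given the stage number for free.
For those, finitely many private states suffice in absorbing games
\cite{hin21,hin23}. Nor do we determine the exact dependence on
$\epsilon$. For the uniform criterion we place the coefficient of
$\log n$ between the orders $\epsilon^{-1/2}$ and $\epsilon^{-1}$.

Section \ref{sec:game} sets up the game and explains why a discount
rate is a stake. Section \ref{sec:upper} constructs the strategy, and
Section \ref{sec:lower} proves the matching lower bound. Section
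\ref{sec:eps} takes up the dependence on $\epsilon$. The Appendix
collects the facts on Markov chains that we use.

\section{Discount rates as stakes in a stochastic game}
\label{sec:game}

A stochastic game has a finite set of states, finite action sets, a
payoff $r(z,i,j)\in[0,1]$ to Player 1, and a transition law
$p(\cdot\mid z,i,j)$. A clock-free strategy $\sigma$ of Player 1 has
memory states $1,2,\dots$, an initial memory state, and two randomized
rules $\sigma_{\rm act}$ and $\sigma_{\rm mem}$ that do not depend on
the stage.

\medskip\noindent
\textsc{Stochastic Game with a Clock-Free Strategy}\\
\textbf{Protocol:}
\begin{tabbing}
\quad\=\quad\=\kill
\>$z_1$ and $m_1$ are given.\\
\>FOR $t=1,2,\dots$:\\
\>\>Player 1 draws $i_t$ from $\sigma_{\rm act}(z_t,m_t)$.
   Simultaneously Player 2 chooses $j_t$.\\
\>\>$r_t:=r(z_t,i_t,j_t)$, and $z_{t+1}$ is drawn from
   $p(\cdot\mid z_t,i_t,j_t)$.\\
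\>\>Player 1 draws $m_{t+1}$ from
   $\sigma_{\rm mem}(m_t,z_t,i_t,j_t,z_{t+1})$.\\
\>END FOR
\end{tabbing}

A strategy $\tau$ of Player 2 may use all the states and actions seen
so far. The memory is \emph{public} if $\tau$ may also use
$m_1,\dots,m_t$, and \emph{private} otherwise. As in \cite{hik,hin25},
we measure the memory used in $n$ stages by $\max_{t\le n}m_t$.

We need two classical results. Let $v_\lambda(z)\in[0,1]$ be the value
of the game with payoff $\sum_t\lambda(1-\lambda)^{t-1}r_t$, where
$0<\lambda<1$. By Shapley \cite{shapley}, Player 1 has in each state
$z$ a mixed action $\sigma_\lambda(z)$ such that, against every action
of Player 2, the payoff $r$ and the next state $z'$ satisfy
\begin{equation}\label{eq:shapley}
E[\lambda r+(1-\lambda)v_\lambda(z')]\ge v_\lambda(z).
\end{equation}
By Bewley and Kohlberg \cite{bk}, $v_\lambda$ has an expansion in
fractional powers of $\lambda$ near $0$. Hence there are a function $v$
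and constants $C,\rho>0$ with
\begin{equation}\label{eq:bk}
\max_z|v_\lambda(z)-v(z)|\le C\lambda^\rho .
\end{equation}

Write $\bar r_n=(r_1+\dots+r_n)/n$. A strategy is \emph{uniform
$\epsilon$-optimal} if for some $n_0$ we have
$E\bar r_n\ge v(z_1)-\epsilon$ for all $n\ge n_0$ and all $\tau$. It is
\emph{liminf $\epsilon$-optimal} if
$E\liminf_n\bar r_n\ge v(z_1)-\epsilon$ for all $\tau$.

The remainder of this section is motivation. Call
$x=v_\lambda(z')-r\in[-1,1]$ the \emph{shortfall}. Then
(\ref{eq:shapley}) reads
\[
E\,v_\lambda(z')-v_\lambda(z)\ge\lambda\,Ex .
\]
The right-hand side is the expected gain of Skeptic in the bounded
forecasting game of Shafer and Vovk \cite{sv}, when he stakes $\lambda$
and Reality announces $x$. So the value of the position rises, in
expectation, at least as fast as Skeptic's capital. But the value is
bounded. If Skeptic's stakes force the law of large numbers, the
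average shortfall must therefore be small.

Kumon and Takemura \cite{kt} let Skeptic stake
$c\,\bar x_{n-1}\K_{n-1}$, where $\bar x_{n-1}$ is the past average,
$\K_{n-1}$ is the capital and $0<c\le1/2$. They prove
\[
\log\K_n\ge\frac c2\bigl(n\bar x_n^2-\log n-3\bigr).
\]
The point of their proof is that the first-order gain contains a
surplus proportional to $\sum_i\bar x_i^2$, which pays for the
second-order loss. To save memory we freeze $n$ at a number $N$ and
replace $\bar x_n$ by a moving average $a$, randomly rounded to a
multiple of $1/N$. We take a multiple of $\exp(Na^2/2)$ as the
\emph{definition} of the capital, so that only $a$ has to be stored.
The same surplus will justify this definition.

\section{Near-optimal play by past averages}
\label{sec:upper}

Our first result applies to every finite game.

\begin{theorem}\label{thm:upper}
For every finite stochastic game and $0<\epsilon\le1/5$, Player 1 has a
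clock-free strategy with public memory which is both uniform and liminf
$\epsilon$-optimal, and which satisfies
\[
\Pr\Bigl(m_n\le C_0+\frac{60}{\epsilon}\log\frac n\delta
\ \mbox{ for all } n\Bigr)\ge1-\delta
\]
for all $\tau$ and all $0<\delta<1$. The constant $C_0$ depends only on
the game and on $\epsilon$.
\end{theorem}

We define the strategy, and then estimate in turn the memory, the
capital, the shortfall and the payoff.

Let $h=\lceil2/\epsilon\rceil$, so that $10\le h\le2.2/\epsilon$. Let
$s_0\ge8$ be a large integer, to be chosen at the end. A memory state
is a pair $(s,k)$ of a \emph{phase} $s\ge s_0$ and a \emph{level}
$1\le k\le H_s$. We number the pairs in lexicographic order and start
at $(s_0,1)$. The parameters of phase $s$ are
\[
H_s=16hs,\quad N_s=hH_s,\quad \pi_s=e^{-s^2},\quad
\beta_s=e^{-s^2+6s},\quad \kappa_s=e^{-7s}.
\]
The average, the capital and the stake at $(s,k)$ are
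\begin{equation}\label{eq:stake}
a=\frac k{N_s},\qquad \K=\kappa_s\exp\Bigl(\frac{N_sa^2}2\Bigr),\qquad
\lambda=\beta_s\,a\,\K .
\end{equation}
Thus $0<a\le1/h$. The capital at the top level $k=H_s$ is $e^s$, and
$0<\lambda\le e^{-s^2+7s}<1$.

Let $s(t),k_t,a_t,\K_t,\lambda_t$ denote these quantities at stage $t$.
Player 1 plays $\sigma_{\lambda_t}(z_t)$ and observes
$x_t=v_{\lambda_t}(z_{t+1})-r_t$. With $s=s(t)$, he then takes exactly
one of the following steps.
\begin{itemize}
\item With probability $\beta_s|x_t-a_t|$ he sets
$\xi_t={\rm sign}(x_t-a_t)$ and moves to level $k_t+\xi_t$. If that
level is $0$ or $H_s+1$, the move is blocked and he stays.
\item With probability $\pi_s$ he sets $\xi_t=0$ and moves to
$(s+1,1)$.
\item Otherwise he sets $\xi_t=0$ and stays.
\end{itemize}
The first two probabilities add up to at most $2\beta_s<1$. Fix $\tau$,
and let $\F_t$ be generated by the play and the memory states up to and
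including $(z_t,m_t)$.

\medskip\noindent{\bf The memory.}
Whatever Player 2 does, the length $\ell_s$ of phase $s$ is geometric
with mean $1/\pi_s$. In particular
\begin{equation}\label{eq:length}
\Pr(\ell_s\le y)\le y\pi_s\qquad(y\ge0).
\end{equation}
So with probability at least $1-\delta$ we have
$\ell_s>\delta e^{s^2/2}$ for all $s\ge s_0$. On this event, if
$s(n)=s>s_0$, then $n>\ell_{s-1}$ and hence
$(s-1)^2\le2\log(n/\delta)$. Since $s\ge9$,
\[
m_n\le8hs(s+1)\le12h(s-1)^2\le\frac{60}\epsilon\log\frac n\delta .
\]
If $s(n)=s_0$, then $m_n\le C_0:=16hs_0$. This proves the memory bound.

\medskip\noindent{\bf The capital.}
The next lemma says that the stakes finance the capital, up to a small
subsidy.

\begin{lemma}\label{lem:capital}
With $s=s(t)$,
\[
E[\K_{t+1}-\K_t\mid\F_t]\le\lambda_tE[x_t\mid\F_t]+\beta_s\kappa_s .
\]
\end{lemma}

\proof
Condition also on $(i_t,j_t,z_{t+1})$ and drop the subscripts. Put
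$b=1/(2N)$, so that $b\le a/2\le1/20$. A move by $\pm1$ multiplies $\K$
by $e^u$, where $u=\pm a+b$. We have $|u|\le0.15$ and
$u^2\le a^2+b/4$. Therefore
\[
e^u-1\le u+0.6u^2\le\pm a+0.6a^2+1.15b .
\]
First disregard blocking and changes of phase. As $|x-a|\le1.1$, the
expected increment of $\K$ is at most
\begin{align*}
\beta\K\bigl\{a(x-a)+1.1(0.6a^2+1.15b)\bigr\}
&\le\beta\K\Bigl\{ax-\frac{a^2}3+\frac2{3N}\Bigr\}\\
&=\lambda x+\frac{2\beta\kappa}{3N}\,e^y(1-y),
\end{align*}
where $y=Na^2/2$. Here the surplus $a^2$ has absorbed the second-order
term. Moreover $e^y(1-y)\le1$.

Blocking at the top only lowers the increment, and so does a change of
phase. Blocking at level $1$ raises the expected increment by at most
$1.1\beta\kappa(e^b-1)\le1.1\beta\kappa/N$. The total excess over
$\lambda x$ is thus at most $2\beta\kappa/N\le\beta\kappa$.
\qed

Define
\[
\omega_s=Ce^{-\rho(s^2-7s)},\qquad
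\eta_s=\sum_{i\ge s}\frac{\beta_i}{\pi_i}(\kappa_i+4\omega_i)
=\sum_{i\ge s}\bigl(e^{-i}+4e^{6i}\omega_i\bigr).
\]
Both are finite and decrease to $0$ for $s\ge8$. Put
$V_t=v_{\lambda_t}(z_t)$. By (\ref{eq:bk}),
\begin{equation}\label{eq:change}
|V_{t+1}-v_{\lambda_t}(z_{t+1})|\le2\omega_{s(t)},
\end{equation}
and the left-hand side is zero unless the memory state changes. Hence
(\ref{eq:shapley}) gives, with $s=s(t)$,
\[
E[V_{t+1}-V_t\mid\F_t]\ge\lambda_tE[x_t\mid\F_t]-4\beta_s\omega_s .
\]
Also
$E[\eta_{s(t+1)}-\eta_{s(t)}\mid\F_t]=-\beta_s(\kappa_s+4\omega_s)$.
Together with Lemma \ref{lem:capital}, this shows that
\[
Y_t=\K_t+1-V_t+\eta_{s(t)}
\]
is a nonnegative supermartingale. In what follows $o(1)$ refers to
$s_0\to\infty$ and is uniform in $\tau$. In this notation
$Y_1=1-v(z_1)+o(1)$.

\medskip\noindent{\bf The shortfall.}
Given $\F_t$ and $(i_t,j_t,z_{t+1})$, the variable $\xi_t$ has mean
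$\beta_{s(t)}(x_t-a_t)$ and variance at most $2\beta_{s(t)}$. So for
each $s$,
\[
U_{s,n}=\sum_{t\le n,\ s(t)=s}\Bigl(x_t-a_t-\frac{\xi_t}{\beta_s}\Bigr)
\]
is a martingale in $n$, with
$EU_{s,n}^2\le2E\ell_s/\beta_s=2e^{2s^2-6s}$. Let $G$ be the event that
the following hold for all $s\ge s_0$:
\begin{enumerate}
\item[(a)] the state $(s,H_s)$ is never visited;
\item[(b)] $\sup_n|U_{s,n}|\le e^{s^2-5s/2}$;
\item[(c)] $\ell_s>e^{s^2-s/4}$.
\end{enumerate}
If (a) fails for some $s$, then $\sup_tY_t\ge e^{s_0}$. By the maximal
inequalities for nonnegative supermartingales and for square integrable
martingales, and by (\ref{eq:length}),
\[
1-\Pr(G)\le Y_1e^{-s_0}+\sum_{s\ge s_0}\bigl(2e^{-s}+e^{-s/4}\bigr)=o(1).
\]

On $G$ no upward move is blocked. The sum of $\xi_t$ over any initial
part of phase $s$ is therefore at most $H_s$. For large $s_0$, the sum
of $x_t-a_t$ over that part is then at most
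\[
e^{s^2-5s/2}+H_s/\beta_s\le2e^{s^2-5s/2}.
\]
These bounds at least double from one phase to the next. Adding them
and using $a_t\le1/h$, we get on $G$
\[
\bar x_n\le\frac1h+\frac4n\,e^{s^2-5s/2},\qquad s=s(n).
\]
Let $n\ge n_0:=\lceil e^{s_0^2}\rceil$. Then $n\ge e^{s^2-9s/4}$. This
is clear if $s=s_0$, and otherwise it follows from $n>\ell_{s-1}$ and
(c). So on $G$ we have $\bar x_n\le1/h+4e^{-s_0/4}$ for all $n\ge n_0$.
Since $\bar x_n\le1$ always, the variable $W=\sup_{n\ge n_0}\bar x_n$
satisfies
\begin{equation}\label{eq:W}
EW\le\epsilon/2+o(1).
\end{equation}

\medskip\noindent{\bf The payoff.}
By (\ref{eq:change}) and $V_{t+1}\ge1-Y_{t+1}$,
\[
r_t=v_{\lambda_t}(z_{t+1})-x_t\ge1-Y_{t+1}-2\omega_{s_0}-x_t .
\]
Consequently
\[
\bar r_n\ge1-\frac1n\sum_{t=1}^nY_{t+1}-2\omega_{s_0}-W
\qquad(n\ge n_0).
\]
We have $EY_t\le Y_1$, and $Y_t$ converges almost surely to a limit
whose mean is at most $Y_1$. By (\ref{eq:W}), both $E\bar r_n$ for
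$n\ge n_0$ and $E\liminf_n\bar r_n$ are at least
\[
1-Y_1-2\omega_{s_0}-EW\ge v(z_1)-\epsilon/2-o(1).
\]
Choosing $s_0$ large enough proves Theorem \ref{thm:upper}.

\begin{remark}
The counter of \cite{hin25} rounds a cumulative sum on a geometric
grid. This gives an estimate that is right in expectation, as the
uniform criterion requires. Our counter stores an average and reuses
the same $O(s/\epsilon)$ levels throughout phase $s$. It can therefore
be updated often enough for the rounding errors to be negligible along
the whole path. This is estimate (b), and it is what yields the liminf
criterion.
\end{remark}

\section{Necessity of logarithmic memory}
\label{sec:lower}

In the Big Match, Player 2 chooses $j_t\in\{0,1\}$ and Player 1 either
continues or stops. If he continues, $r_t=j_t$. If he stops, the payoff
is $1-j_t$ at this stage and at all later stages. The value is $1/2$
\cite{bf}.

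From now on the memory is private, which only strengthens a lower
bound. For a clock-free strategy $\sigma$ put
\[
\nu(M,n)=\sup_\tau\,\Pr\Bigl(\max_{t\le n}m_t>M\Bigr).
\]

\begin{theorem}\label{thm:lower}
Let $\sigma$ be a clock-free strategy in the Big Match such that
\begin{equation}\label{eq:small}
\liminf_n\nu(c\log n,n)=0\qquad\mbox{for every } c>0 .
\end{equation}
Then for every $\delta>0$ Player 2 has a strategy for which
\[
E\liminf_n\bar r_n\le\liminf_nE\bar r_n\le\delta .
\]
\end{theorem}

Condition (\ref{eq:small}) holds if, for every $p<1$, the strategy uses
$o(\log n)$ states with probability at least $p$ in the sense of
\cite{hik}. Put differently, if $\sigma$ is uniform or liminf
$\epsilon$-optimal for some $\epsilon<1/2$, then there is $c>0$ with
$\nu(c\log n,n)\ge c$ for all large $n$.

In the proof Player 2 plays mostly $1$, so that stopping is bad, and
then switches to playing mostly $0$, so that continuing is bad. Player
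1 must react within a time comparable to the time already elapsed. The
following lemma shows that with $M$ states he can do so on only $O(M)$
time scales.

Let $S$ be a set of at most $M$ elements. Let $P$ and $Q$ be transition
matrices on $S\cup\{\partial\}$ for which $\partial$ is absorbing and
can be reached from every state. Assume that for some $\theta\ge1$
\begin{equation}\label{eq:comparable}
\theta^{-1}Q\le P\le\theta Q\qquad\mbox{entrywise.}
\end{equation}
Fix $A>0$ and an initial distribution. For $\lambda>0$, let $T$ be
independent of the chain with
\begin{equation}\label{eq:T}
\Pr(T=i)=\lambda(1+\lambda)^{-i-1}\quad(i\ge0),\qquad ET=1/\lambda .
\end{equation}
Run the chain for $T$ steps with $P$, and then for
$\lfloor A/\lambda\rfloor$ steps with $Q$. Let $q(\lambda)$ be the
probability that it is in $S$ after the first part and at $\partial$
after the second.

\begin{lemma}\label{lem:switch}
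For every $\alpha>0$,
\[
\int_0^\infty(q(\lambda)-\alpha)^+\,\frac{d\lambda}\lambda
\le M\Bigl\{\log\Bigl(1+\frac A\alpha\Bigr)+2\log\theta\Bigr\}.
\]
\end{lemma}

\proof
We may assume that $S$ is nonempty. Let $L_P$ and $L_Q$ be the
restrictions of $I-P$ and $I-Q$ to $S\times S$. We use facts
(A1)--(A3) of the Appendix. For $m\in S$ put
\[
g_m=(L_Q^{-1})_{mm}=\sum_{i\ge0}Q^i(m,m),\qquad d_m=\frac A{\alpha g_m}.
\]
Splitting the series at $i=k$ and using (A1), we get
\[
g_m\le k+\sum_{m'\in S}Q^k(m,m')(L_Q^{-1})_{m'm}
\le k+\{1-Q^k(m,\partial)\}\,g_m .
\]
So $Q^k(m,\partial)\le k/g_m$. For $k=\lfloor A/\lambda\rfloor$ this is
at most $\alpha$ whenever $d_m\le\lambda$. Again by (A1), the
probability of being at $m$ after the first part is at most
$\lambda[(L_P+\lambda I)^{-1}]_{mm}$. Hence
\begin{equation}\label{eq:q}
\frac{(q(\lambda)-\alpha)^+}\lambda
\le\sum_{m:\,d_m>\lambda}[(L_P+\lambda I)^{-1}]_{mm}.
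\end{equation}

Now let $D={\rm diag}(d_m)$ and
$D_\lambda={\rm diag}(\min(d_m,\lambda))$. The function
$F(\lambda)=\log\det(L_P+D_\lambda)$ is continuous and piecewise smooth
on $[0,\infty)$. Away from the points $d_m$,
\[
F'(\lambda)=\sum_{m:\,d_m>\lambda}[(L_P+D_\lambda)^{-1}]_{mm}.
\]
Since $D_\lambda\le\lambda I$, fact (A2) shows that $F'(\lambda)$ is at
least the right-hand side of (\ref{eq:q}). Integrating, and then
applying (A3) to the numerator and the denominator, we obtain
\[
\int_0^\infty(q(\lambda)-\alpha)^+\frac{d\lambda}\lambda
\le\log\frac{\det(L_P+D)}{\det L_P}
\le2M\log\theta+\log\frac{\det(L_Q+D)}{\det L_Q}.
\]

Finally add the entries of $D$ to $L_Q$ one at a time. Adding $d_m$ to
the current matrix $B$ multiplies the determinant by
$1+d_m(B^{-1})_{mm}$. By (A2) this factor is at most
$1+d_mg_m=1+A/\alpha$.
\qed

We next attach such a chain to $\sigma$. Given $M$, let $S$ be the set
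of memory states $m\le M$ from which, for some sequence of actions of
Player 2, Player 1 has a positive probability of stopping before his
memory exceeds $M$. Follow the memory from a given stage on. Replace it
by $\partial$ forever once Player 1 has stopped or the memory is
outside $S$.

Suppose that Player 2 plays $1$ with probability $y$, independently of
the past. Then this process has the transition matrix
$P_y=yP_1+(1-y)P_0$. For $0<y<1$ the state $\partial$ can be reached
from all of $S$. For $y,y'\in[\gamma,1-\gamma]$, the matrices $P_y$ and
$P_{y'}$ satisfy (\ref{eq:comparable}) with
$\theta=(1-\gamma)/\gamma$.

Let Player 2 use $y$ for $T$ stages, called \emph{high}, and then $y'$
for at most $\lfloor A/\lambda\rfloor$ stages, called \emph{low}. If
Player 1 stops before his memory exceeds $M$, then almost surely the
memory states on the way all lie in $S$. So, with $P=P_y$ and
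$Q=P_{y'}$,
\begin{equation}\label{eq:link}
\Pr(\mbox{he stops at one of these low stages, before his memory
exceeds }M)\le q(\lambda).
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{thm:lower}:}\quad
We may assume $\delta<1/2$, and it suffices to obtain the bound
$6\delta$. Take $y=1-\delta$, $y'=\delta$,
$\theta=(1-\delta)/\delta$ and $A=1/\delta$. Player 2 labels the stages
high or low at random, independently of the play. We define the labels
in blocks, which end at nonrandom stages $0=t_0<t_1<\cdots$.

Suppose that the first $l-1$ blocks are defined. Put
$\alpha=\delta2^{-l}$ and choose $c>0$ with
\[
2c\{\log(1+A/\alpha)+2\log\theta\}\le\alpha .
\]
By (\ref{eq:small}) there is $n$ such that
\[
\nu(c\log n,n)\le\alpha,\qquad t_{l-1}+1\le\delta n^{1/4},\qquad
t_{l-1}+An^{3/4}\le n .
\]
Apply Lemma \ref{lem:switch} with $M=c\log n$ to the chain started at
stage $t_{l-1}+1$. The interval $[n^{-3/4},n^{-1/4}]$ has measure
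$\frac12\log n$ under $d\lambda/\lambda$. It therefore contains a
$\lambda$ with $q(\lambda)\le2\alpha$.

Put $k=\lfloor A/\lambda\rfloor$ and $t_l=t_{l-1}+k$. Then
$k\ge n^{1/4}$ and $t_l\le n$. Draw a fresh $T$ from (\ref{eq:T}).
Label the first $\min(T,k)$ stages of block $l$ high and the others
low. By (\ref{eq:link}), Player 1 stops at a low stage of this block
with probability at most
\[
q(\lambda)+\nu(M,n)\le3\delta2^{-l}.
\]
The expected number of high stages up to $t_l$ is at most
\begin{equation}\label{eq:high}
t_{l-1}+1/\lambda\le t_{l-1}+\delta(k+1)\le2\delta t_l .
\end{equation}

This defines the strategy of Player 2. If $r_t=1$, then one of the
following has happened:
\begin{enumerate}
\item[(i)] Player 1 stopped at a high stage $t'\le t$, and $j_{t'}=0$;
\item[(ii)] he has not stopped by the end of stage $t$, this stage is
low, and $j_t=1$;
\item[(iii)] he stopped at a low stage;
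\item[(iv)] stage $t$ is high.
\end{enumerate}
Given the labels, each action of Player 2 is independent of the past
and of the simultaneous action of Player 1. So (i) and (ii) together
have probability at most $\delta$. Event (iii) has probability at most
$3\delta$. Averaging over $t\le t_l$ and using (\ref{eq:high}), we get
$E\bar r_{t_l}\le6\delta$ for every $l$. The remaining inequality of
the theorem is Fatou's lemma.
\qed

\begin{remark}
The proof needs the matrices $P$ and $Q$ to be the same at all stages,
so it does not conflict with the strategies with a clock in
\cite{hin21,hin23}. It controls the payoff only at the stages $t_l$, so
it does not conflict with the result of \cite{hik} on the limit
superior either.
\end{remark}

\section{Dependence on the accuracy}
\label{sec:eps}

The right-hand side in Lemma \ref{lem:switch} is small when the
reaction must be quick and the change to be detected is slight. For the
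uniform criterion Player 2 can arrange both at once. As a result the
coefficient of $\log n$ must grow as $\epsilon\to0$.

\begin{theorem}\label{thm:eps}
Let $0<\epsilon\le1/256$. Every clock-free uniform $\epsilon$-optimal
strategy in the Big Match satisfies
\[
\nu\bigl(10^{-6}\epsilon^{-1/2}\log n,\ n\bigr)>\frac1{24}
\qquad\mbox{for all large } n .
\]
\end{theorem}

\proof
Put $b=\sqrt\epsilon\le1/16$. Player 2 uses $y=1/2+4\epsilon$ at high
stages and $y'=1/2-b$ at low stages. We may take
$\theta=(1+2b)/(1-2b)$, and then $\log\theta\le5b$.

Let $w_\infty$ be the probability that Player 1 ever stops when all
stages are high. In that case
$E\bar r_n\to1/2+4\epsilon(1-2w_\infty)$. By $\epsilon$-optimality,
$w_\infty\le5/8$.

Now let $i$ high stages be followed by $k\ge n_0$ low stages, where
$n_0$ is as in the definition of uniform optimality. Let $w(i,k)$ be
the probability of stopping at one of the low stages. At a high stage,
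$Er_t\le1/2+4\epsilon$. At a low stage Player 1 continues with
probability at least $3/8-w(i,k)$, so
\[
Er_t\le\frac12+b\,w(i,k)-b\Bigl(\frac38-w(i,k)\Bigr).
\]
If $w(i,k)\le1/8$, then $\epsilon$-optimality in the game of length
$i+k$ gives $-\epsilon(i+k)\le4\epsilon i-bk/8$. Since
$\epsilon=b^2\le b/16$, this implies $k\le80bi$. We have shown that
\begin{equation}\label{eq:react}
w(i,k)>1/8\qquad\mbox{if } k\ge n_0 \mbox{ and } k>80bi .
\end{equation}

Take $A=400b$, $\lambda\in[n^{-3/4},n^{-1/4}]$ and
$k=\lfloor A/\lambda\rfloor$. For large $n$ and all such $\lambda$, we
have $k\ge\max(n_0,320b/\lambda)$ and $k+4/\lambda\le n$. Also
$\Pr(T<4/\lambda)\ge3/4$ by Markov's inequality. Suppose that
$\nu(M,n)\le1/24$. Then (\ref{eq:link}) and (\ref{eq:react}) give
\[
q(\lambda)\ge\frac34\Bigl(\frac18-\frac1{24}\Bigr)=\frac1{16}.
\]
Lemma \ref{lem:switch} with $\alpha=1/32$ now yields
\[
\frac1{64}\log n\le M(32A+10b)=12810\,bM .
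\]
Hence $M>10^{-6}\epsilon^{-1/2}\log n$.
\qed

\begin{remark}
Theorem \ref{thm:upper} and \cite{hin25} both give a coefficient of
order $\epsilon^{-1}$. We expect this to be the true order for the
uniform criterion, but we have not proved it.
\end{remark}

\appendix
\section{Summary of facts on absorbed Markov chains}

Let $P$ be a transition matrix on $S\cup\{\partial\}$, where $S$ is
finite and $\partial$ is absorbing and can be reached from every state.
Let $P_S$ be its restriction to $S\times S$, which has spectral radius
less than $1$, and put $L_P=I-P_S$. Let $D={\rm diag}(d_m)$ be any
nonnegative diagonal matrix.

\medskip\noindent{\bf (A1)}\quad
For $\lambda\ge0$ and $m,m'\in S$,
\[
(L_P+\lambda I)^{-1}=\sum_{i\ge0}(1+\lambda)^{-i-1}P_S^i,\qquad
[(L_P+\lambda I)^{-1}]_{m'm}\le[(L_P+\lambda I)^{-1}]_{mm}.
\]
To see the inequality, start at $m'$ and let $R$ be the time of the
first visit to $m$. By the strong Markov property, the first entry
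equals the second multiplied by $E[(1+\lambda)^{-R};\,R<\infty]\le1$.

\medskip\noindent{\bf (A2)}\quad
Every entry of $(L_P+D)^{-1}$ is nonnegative and nonincreasing in each
$d_m$. This follows from the expansion
\[
(L_P+D)^{-1}=\sum_{i\ge0}\{(I+D)^{-1}P_S\}^i(I+D)^{-1}.
\]

\medskip\noindent{\bf (A3)}\quad
Put $w(m,m')=P(m,m')$ for $m'\in S$, and
$w(m,\partial)=P(m,\partial)+d_m$. The directed matrix-tree theorem of
Tutte \cite{tutte} states that
\[
\det(L_P+D)=\sum_\phi\ \prod_{m\in S}w(m,\phi(m)).
\]
The sum is over the maps $\phi:S\to S\cup\{\partial\}$ whose iterates
take every state to $\partial$. In particular the determinant is
positive. Each term is a product of $|S|$ nonnegative factors. So under
(\ref{eq:comparable}),
\[
\theta^{-|S|}\det(L_Q+D)\le\det(L_P+D)\le\theta^{|S|}\det(L_Q+D).
\]

\end{document}
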